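\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Zp}{\mathbb{Z}_{(p)}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\wGr}{\mathbf{w}Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\infl}{inf}
\DeclareMathOperator*{\hocolim}{hocolim}

\begin{document}

\title{Exact criteria for torsion in the cohomology of certain orbifolds}
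\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{57R18, 14M25, 14M15, 55N91}
\keywords{orbifold, $\bq$-CW complex, torsion, toric variety, Chow group,
weighted Grassmannian}

\begin{abstract}
Bahri, Notbohm, Sarkar and Song proved that a $\bq$-CW complex with even
dimensional cells has no $p$-torsion if the orders of its local groups are
prime to $p$. We replace this hypothesis by a necessary and sufficient
condition, and make it explicit in each class of orbifolds that they treat.
The torsion primes of a toric orbifold are exactly the prime divisors of one
integer computed from its characteristic function. We also compute the
integral cohomology of every weighted Grassmannian. Finally, we disprove, at
every prime, Franz's conjecture that the orbit spectral sequence of a toric
variety degenerates.
\end{abstract}

\maketitle

\section{Introduction}

The singularities of an orbifold may or may not produce torsion in its
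integral cohomology. Kawasaki \cite{Ka} showed that a weighted projective space
has none, whereas a toric surface can have torsion of any order. For spaces
built from quotients of discs by finite groups, the basic result is due to
Bahri, Notbohm, Sarkar and Song \cite[Theorem 1.1]{BNSS}. If all the
$\bq$-cells $e^{2k_i}/G_i$ of $X$ have even dimension and the prime $p$ divides
no $|G_i|$, then $H_*(X;\Z)$ has no $p$-torsion and $H_{\rm odd}(X;\Fp)=0$.
They apply this to toric orbifolds, simplicial toric varieties, torus orbifolds
and weighted Grassmannians.

Only partial results seem to be known beyond this. Fischli \cite{Fi} and
Jordan \cite{Jo} computed the lowest and highest cohomology groups of a toric
variety. Kuwata, Masuda and Zeng \cite{KMZ} gave a necessary condition for a
torus orbifold to have no $p$-torsion. They proved it sufficient for three
combinatorial types of orbit space, but not sufficient in general. For weighted
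Grassmannians, further sufficient conditions were found by Brahma and Sarkar
\cite{BS} and by Brahma \cite{Bra}, who also showed that $\wGr(2,4)$ has no
torsion outside $H^3$. Our aim is to find conditions which are both necessary
and sufficient.

The tool is equivariant homology, reviewed in Section \ref{sec:cells}. If a
torus $T$ acts on $X$, we put
\[
I_*(X)=H^T_*(X)\big/H^{>0}(BT)\cdot H^T_*(X).
\]
A $\bq$-cell is called \emph{$p$-cyclic} if a Sylow $p$-subgroup of its local
group is cyclic and preserves orientation, and \emph{toric} if $T$ acts on it
as on a chart of a toric orbifold; see Definition \ref{def:cells}.
Section \ref{sec:general} proves the following.

\begin{theorem}\label{thm:general}
Let $X$ be a finite $\bq$-CW complex with even dimensional $\bq$-cells
$U_i=e^{2k_i}/G_i$, and let a torus $T$, possibly trivial, act on $X$
preserving a building sequence. Let $b$ be the number of $G_i$ which preserve
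orientation, and let $p$ be a prime.
\begin{enumerate}
\item The following are equivalent:
\begin{enumerate}
\item $H_*(X;\Z)$ has no $p$-torsion;
\item $H_{\rm odd}(X;\Fp)=0$;
\item $I_*(X)$ has no $p$-torsion;
\item $\dim I_*(X)\otimes\Fp=b$.
\end{enumerate}
If they fail, then the highest degree containing $p$-torsion is the same for
$I_*(X)$ and $H_*(X;\Z)$, and in that degree the $p$-torsion subgroups are
isomorphic.
\item If each $U_i$ is $p$-cyclic or toric, then $I_{\rm odd}(X)$ has no
$p$-torsion, and
\[
b\le \dim I_*(X)\otimes\Fp\le\sum_i\dim I_*(U_i)\otimes\Fp .
\]
\end{enumerate}
\end{theorem}

When $p$ divides no $|G_i|$, the last sum equals $b$, and we recover
\cite[Theorem 1.1]{BNSS}. For trivial $T$ we have $I_*=H_*$. Part (1) is then
elementary, while part (2) says that cyclic Sylow subgroups suffice to keep
$p$-torsion out of odd homology. For a large torus, $I_*(X)$ is much easier to
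compute than $H_*(X)$.

Section \ref{sec:applications} contains the applications. Let $X(Q,\lambda)$
be a toric orbifold of dimension $2n$. For a face $F$ of $Q$, let $M_F$ be the
lattice of characters which are trivial on the isotropy torus of $F$, and let
$\lambda_F$ be the induced characteristic function on $F$. Let $A_k$ be the
abelian group with one generator $[E]$ for each $k$-face $E$, and relations
\begin{equation}\label{eq:relations}
\sum_{E\subset F}\langle m,\lambda_F(E)\rangle\,[E]=0
\qquad(\dim F=k+1,\ m\in M_F).
\end{equation}
For a toric variety this is the Chow group $A_k(X)$ \cite{FS}. Let $\tau_k$ be
the order of the torsion subgroup of $A_k$. Thus $\tau_k$ is the greatest
common divisor of the nonzero minors of largest size in the matrix of
\eqref{eq:relations}.

\begin{theorem}\label{thm:toric}
Let $X$ be a toric orbifold, a complete simplicial toric variety, or a torus
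orbifold $X(Q,\lambda)$ admitting a retraction sequence. Then $H^*(X;\Z)$ has
$p$-torsion if and only if $p$ divides $\tau=\tau_0\tau_1\cdots\tau_n$. In
particular, $H^*(X;\Z)$ is torsion free and concentrated in even degrees if and
only if $\tau=1$.

If $k$ is the largest index with $p\mid\tau_k$, then the highest $p$-torsion
of $H^*(X;\Z)$ lies in degree $2k+1$ and is isomorphic to the $p$-torsion of
$A_k$.
\end{theorem}

Example \ref{ex:cube} gives two toric orbifolds over one polytope, with the
same orders for all local groups on all faces, of which exactly one has
torsion. So the condition of \cite[Theorem 4.6]{BNSS} is not necessary, and no
condition on those orders alone can be exact.

Weighted Grassmannians are treated in Subsection \ref{sub:wgr}.
Theorem \ref{thm:sequence} expresses the cohomology of every $\wGr(d,n)$,
localized at $p$, as the kernel and cokernel of one explicit map. For $d=2$
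this gives a closed criterion.

\begin{theorem}\label{thm:gr2}
Let $X=\wGr(2,n)$ have Pl\"ucker weights $w_{ij}=r+w_i+w_j$. Let $\Gamma_k$ be
the graph formed by the edges $\{i,j\}$ with $p^k\mid w_{ij}$ and their
endpoints. Then $H^*(X;\Z)$ has no $p$-torsion if and only if every nonempty
$\Gamma_k$ is connected and is not a complete bipartite graph $K_{a,b}$ with
$a,b\geq3$.
\end{theorem}

Theorem \ref{thm:toric} decides which primes occur, but it does not compute the
lower torsion groups. The groups $A_k$ form the diagonal $\E^2_{k,k}$ of the
spectral sequence of the filtration by orbit dimension, and one would like the
whole of $\E^2$ to compute $H_*(X)$. For toric varieties, Totaro \cite{To}
proved this over $\Q$. Franz \cite{Fr1} proved it with arbitrary coefficients
in the smooth case. He deduced that the cycle map is then split injective,
partly answering a question of Totaro, and he conjectured degeneration for all
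toric varieties; see \cite[Section 5]{BFMH}. The analogous conjecture for real
points was disproved by Hower \cite{Ho}. In Section \ref{sec:counter} we
disprove Franz's conjecture, and find the first degree in which it fails
modulo $p$.

\begin{theorem}\label{thm:counter}
Let $p$ be any prime.
\begin{enumerate}
\item For $X$ as in Theorem \ref{thm:toric}, and coefficients in $\Fp$, one has
$\E^2=\E^\infty$ in total degrees less than $2p$.
\item There is a projective simplicial toric variety $X$ for which
$A_p(X)\otimes\Fp\to H_{2p}(X;\Fp)$ is not injective.
\item There is a projective simplicial toric variety $X$ for which the kernel
of $A_{p+1}(X)\to H_{2p+2}(X;\Z)$ contains an element of order $p$.
\end{enumerate}
So the spectral sequence need not degenerate at $\E^2$, either over $\Fp$ or
over $\Z$.
\end{theorem}

\section{$\bq$-CW complexes and equivariant homology}\label{sec:cells}

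Coefficients are integral unless stated otherwise. For noncompact spaces,
$H_*$ denotes Borel--Moore homology. Following \cite{BNSS}, a
\emph{$\bq$-cell} is the quotient $e^k/G$ of an open disc by a linear action of
a finite group. A \emph{building sequence} of a finite $\bq$-CW complex is a
filtration $\emptyset=Y_0\subset\dots\subset Y_\ell=X$ in which $Y_i$ is
obtained from $Y_{i-1}$ by attaching one $\bq$-cell $U_i$.

Let $T$ be a compact torus of rank $n$, with character lattice $M$, and put
$S=H^*(BT)=\Sym M$. Let $\mathbb S_\nu=(S^{2\nu+1})^n$, with its standard free
$T$-action. The equivariant homology of a $T$-space $U$ is
\[
H^T_j(U)=H_{j+2\nu n}(U\times_T\mathbb S_\nu),\qquad \nu\gg0;
\]
see \cite{EG,AFP}. It is an $S$-module, elements of $M$ lower the degree by
two, and it vanishes above the dimension of $U$. We write
$I_*(U)=H^T_*(U)/M H^T_*(U)$, and use three standard tools.
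\begin{itemize}
\item A closed invariant subspace and its complement give a long exact
sequence.
\item There is a Serre spectral sequence $S\otimes H_*(U)\Rightarrow H^T_*(U)$.
\item If $x\in M$ is primitive and $T'=\ker x$, there is a Gysin sequence
\begin{equation}\label{eq:gysin}
H^T_{j+2}(U)\xrightarrow{x}H^T_j(U)\to H^{T'}_j(U)\to
H^T_{j+1}(U)\xrightarrow{x}H^T_{j-1}(U).
\end{equation}
\end{itemize}

\begin{definition}\label{def:cells}
An invariant $\bq$-cell $e^{2k}/G$ is \emph{$p$-cyclic} if a Sylow $p$-subgroup
of $G$ is cyclic, possibly trivial, and preserves orientation. It is
\emph{toric} if it is equivariantly homeomorphic to $\C^k/G$, where
$G\subset(S^1)^k$ and $T$ acts through an epimorphism $T\to(S^1)^k/G$ with
connected kernel.
\end{definition}

\begin{lemma}\label{lem:stratum}
Let $H\subset T$ be a subtorus of codimension $k$, let $M_H\subset M$ consist
of the characters trivial on $H$, and let $C$ be an acyclic $k$-manifold
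without boundary. Then $H^T_*(C\times T/H)\cong S/M_HS$, generated by the
fundamental class in degree $2k$.
\end{lemma}

\begin{proof}
The manifold $C\times\mathbb S_\nu/H$ is orientable of dimension $2k+2\nu n$.
Poincar\'e duality gives $H^T_j(C\times T/H)\cong H^{2k-j}(BH)$.
\end{proof}

\begin{lemma}\label{lem:cell}
If $U$ is $p$-cyclic or toric, then $H^T_{\rm odd}(U;\Zp)=0$.
\end{lemma}

\begin{proof}
Suppose that $U=e^{2k}/G$ is $p$-cyclic, with Sylow subgroup $P$. A generator
of $P$ lies in a maximal torus of $SO(2k)$, so $S^{2k-1}/P$ is one of
Kawasaki's lens complexes. Its reduced homology lies in odd degrees \cite{Ka}.
Hence $H_*(e^{2k}/P)$ lies in even degrees. By the transfer
\cite[III.2]{Bre}, $H_*(U;\Zp)$ is a summand of $H_*(e^{2k}/P;\Zp)$. Now apply
the Serre spectral sequence.

A toric cell is stratified according to which coordinates vanish. Each stratum
is $\R^j\times T/H$, where $H$ has codimension $j$. The group $H$ is connected,
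being the preimage of a subtorus under an epimorphism with connected kernel.
Now apply Lemma \ref{lem:stratum} and the long exact sequences.
\end{proof}

\section{Integral homology of $\bq$-CW complexes with a torus action}
\label{sec:general}

The link between absence of torsion and freeness over $S$ is familiar in
cohomology; see \cite[Lemma 6.1]{Fr2}. We need a homological version which
works one degree at a time.

\begin{prop}\label{prop:top}
Let $X$ be a compact finite dimensional $T$-space with finitely generated
homology and $H_{\rm odd}(X;\Q)=0$. Then $I_*(X)\otimes\Q\cong H_*(X;\Q)$. If
$I_j(X)$ has no $p$-torsion for $j>d$, then the forgetful map
\[
I_j(X)\otimes\Zp\longrightarrow H_j(X;\Zp)
\]
is an isomorphism for every $j\geq d$.
\end{prop}

\begin{proof}
Choose a basis $x_1,\dots,x_n$ of $M$, and let $T_s$ be the common kernel of
$x_1,\dots,x_s$. By the Serre spectral sequence, each $H^{T_s}_*(X;\Q)$ lies in
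even degrees. So \eqref{eq:gysin} shows that $x_{s+1}$ acts injectively on it,
with cokernel $H^{T_{s+1}}_*(X;\Q)$. This proves the first assertion, and shows
that $H^T_*(X;\Q)$ is free over $S\otimes\Q$.

From now on use coefficients $\Zp$, and put $\mathcal H=H^T_*(X)$. Lift a
homogeneous basis of $I_{>d}(X)$ to $\mathcal H$. This defines a map
$\mathcal F\to\mathcal H$ from a free graded module. It is onto in degrees
$>d$, by downward induction on the degree. It is injective, because the chosen
elements are part of a basis after tensoring with $\Q$. Therefore
$\mathcal H_s=\mathcal H/(x_1,\dots,x_s)\mathcal H$ is torsion free in degrees
$>d$.

We claim that $\mathcal H_s\to H^{T_s}_*(X)$ is an isomorphism in degrees
$\geq d$. This is clear for $s=0$. Assume it for $s$, and let $j\geq d$. The
map
\[
x_{s+1}\colon H^{T_s}_{j+1}(X)\to H^{T_s}_{j-1}(X)
\]
is rationally injective and has torsion free source, so it is injective. By
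\eqref{eq:gysin}, $H^{T_{s+1}}_j(X)=H^{T_s}_j(X)/x_{s+1}H^{T_s}_{j+2}(X)$, which
is the claim for $s+1$. The case $s=n$ is the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
The group $H_*(U_i;\Q)$ is one dimensional, in degree $2k_i$, if $G_i$
preserves orientation, and is zero otherwise. So $H_*(X;\Q)$ lies in even
degrees and has dimension $b$. Hence (a) and (b) are equivalent by universal
coefficients. Conditions (c) and (d) are equivalent because $I_*(X)$ has rank
$b$. If (c) holds, Proposition \ref{prop:top} with $d=0$ gives (a). If (c)
fails, apply it to the highest degree $d$ in which $I_*(X)$ has $p$-torsion.
This shows that (a) fails, and proves the rest of (1).

In (2), Lemma \ref{lem:cell} and induction show that $H^T_*(Y_i;\Zp)$ lies in
even degrees and that
\[
0\to H^T_*(Y_{i-1};\Zp)\to H^T_*(Y_i;\Zp)\to H^T_*(U_i;\Zp)\to0
\]
is exact. The upper bound follows from the right exactness of
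$-\otimes_S\Fp$.
\end{proof}

\begin{remark}
The cyclic hypothesis in (2) cannot simply be dropped. Let
$U=\C^2/\mu_p$, where $\mu_p$ acts by scalars, so that $H_2(U)=\Z/p$. By the
K\"unneth formula, the one point compactification of the $\bq$-cell $U\times U$
has $H_5=\Z/p$.
\end{remark}

\section{Applications and examples}\label{sec:applications}

\subsection{Toric orbifolds, toric varieties and torus orbifolds}
\label{sub:toric}

Let $Q$ be a compact nice $n$-manifold with corners, all of whose faces,
including $Q$, are acyclic. Let $\lambda$ assign to each facet a vector of
$N=\Hom(S^1,T)$, so that facets with a common point receive linearly
independent vectors. For a face $F$, let $T_F$ be the subtorus generated by the
vectors of the facets containing $F$. Then
\[
X=X(Q,\lambda)=(Q\times T)/\!\sim,
\]
where $T$ is replaced by $T/T_F$ over the interior of $F$. We assume that
$H_{\rm odd}(X;\Q)=0$.

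All the spaces in Theorem \ref{thm:toric} have this form. If $Q$ has a
retraction sequence, as every simple polytope does \cite{BSS}, then its open
faces are cells and $X$ has a building sequence with even dimensional toric
$\bq$-cells \cite[Sections 4.1 and 4.3]{BNSS}. For complete simplicial toric
varieties, see \cite{Fr2} and \cite[Chapter 12]{CLS}.

Let $X_F\subset X$ be the preimage of $F$. Let $M_F$ be the character lattice
of $T/T_F$, and $N_F$ its dual. If $E$ is a facet of $F$, cut out by the facet
$F_j$ of $Q$, then $\lambda_F(E)\in N_F$ is the primitive vector in the
direction of the image of $\lambda(F_j)$. Orient $X$, and orient the normal
direction belonging to each facet $F_j$ by the circle $\lambda(F_j)$. This
orients every $X_F$, in such a way that the normal disc of $X_E$ in $X_F$ is
oriented by $\lambda_F(E)$. Write $[F]\in H^T_{2\dim F}(X)$ for the fundamental
class of $X_F$.

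Let $X_k$ be the union of the $X_F$ with $\dim F\leq k$. The \emph{orbit
spectral sequence} of this filtration has
\[
\E^1_{k,q}=H_{k+q}(X_k,X_{k-1})=\bigoplus_{\dim F=k}\textstyle\bigwedge^qN_F .
\]
Its differential $d^1$ is the cellular boundary of $Q$ combined with the
projections $N_F\to N_E$. The next result is the topological counterpart of
Brion's presentation of equivariant Chow groups \cite[Section 2]{Bri}.

\begin{prop}\label{prop:presentation}
The $S$-module $H^T_*(X)$ is generated by the classes $[F]$, subject only to
the relations
\begin{equation}\label{eq:equivariant}
m\,[F]=\sum_{E\text{ a facet of }F}\langle m,\lambda_F(E)\rangle\,[E],
\qquad m\in M_F.
\end{equation}
Consequently $I_{\rm odd}(X)=0$ and $I_{2k}(X)=A_k$. Moreover $\E^2_{k,k}=A_k$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:stratum} and induction, there are exact sequences of evenly
graded modules
\begin{equation}\label{eq:filtration}
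0\to H^T_*(X_{k-1})\to H^T_*(X_k)\to\bigoplus_{\dim F=k}(S/M_FS)\,[F]\to0.
\end{equation}
So the $[F]$ generate. Let $m\in M_F$, and choose a continuous function
$\rho\geq0$ on $F$ which vanishes exactly on $\partial F$. Then
$s[y,t]=\rho(y)m(t)$ is an equivariant section of the line bundle on $X_F$
defined by $m$. Hence $m[F]$ is the zero cycle of $s$. The multiplicity of
$[E]$ in it may be computed over the interior of $E$, where $X_F$ is a manifold
and the normal disc is rotated by the circle $\lambda_F(E)$. The winding number
of $s$ on this circle is $\langle m,\lambda_F(E)\rangle$. This proves
\eqref{eq:equivariant}.

Filter the module presented by \eqref{eq:equivariant} by the dimension of the
faces. Its graded pieces are quotients of the right hand terms of
\eqref{eq:filtration}, and they map onto those terms compatibly with the
generators. So there are no further relations.

Finally, for $\dim F=k+1$, Poincar\'e duality identifies $\bigwedge^kN_F$ with
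$M_F$. The class dual to $m\ne0$ is represented by the hypersurface on which
$s$ is real and positive. Up to sign, its boundary is the same zero cycle.
Since $\E^1_{k-1,k}=0$, this gives $\E^2_{k,k}=A_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:toric}]
Combine Propositions \ref{prop:top} and \ref{prop:presentation}, as in the
proof of Theorem \ref{thm:general}(1), and recall that $H^{j+1}(X)$ and
$H_j(X)$ have isomorphic torsion subgroups.
\end{proof}

\begin{remark}
For a projective simplicial toric variety with $H^{\rm odd}(X;\Z)=0$, the
cohomology ring is described in \cite[Section 5]{BSS} as a quotient of a
weighted Stanley--Reisner ring. By Theorem \ref{thm:toric}, that hypothesis is
equivalent to $\tau=1$. So the condition on retraction sequences in
\cite[Theorem 4.9]{BNSS} can be replaced by $\tau=1$.
\end{remark}

As in \cite{BNSS}, let $g_F(v)$ be the absolute value of the determinant of the
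vectors $\lambda_F(E)$ at a vertex $v$ of $F$. It is the order of the local
group of $X_F$ at $v$.

\begin{example}\label{ex:cube}
Let $p$ be odd and $\epsilon=\pm1$. Take a cube with opposite facets $a_i,b_i$
for $i=1,2,3$. Keep the vertices
\[
a_1a_2a_3,\quad b_1b_2a_3,\quad a_1b_2b_3,\quad b_1a_2b_3,
\]
and cut off the other four, to obtain a polytope $Q$ with ten facets. Assign
$(0,0,1)$ to the four triangles, and put
\begin{gather*}
\lambda(a_1)=\lambda(b_1)=(1,0,0),\qquad \lambda(a_2)=\lambda(b_2)=(0,1,0),\\
\lambda(a_3)=(1,1,p),\qquad \lambda(b_3)=(1,\epsilon,p).
\end{gather*}
Call the resulting orbifold $X_\epsilon$. The determinant is $\pm1$ at each new
vertex and $\pm p$ at each old one, and every edge contains a new vertex. So
$g_F(v)=p$ if $v$ is old and $\dim F\geq2$, and $g_F(v)=1$ otherwise. These
numbers do not depend on $\epsilon$.

We have $A_0=A_3=\Z$, and $A_2$ is free because the characteristic vectors span
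$\Z^3$. The group $A_1$ has rank $10-3=7$. Since $A_1=\E^2_{1,1}$, the space
$\Hom(A_1,\Fp)$ consists of the cellular $1$-cocycles on $Q$, with values in
$M/p$, whose value on each edge $E$ lies in $M_E/p$. Each is the coboundary of
a family $(\ell_v)$ in $M/p$, indexed by the vertices and unique up to a
constant. The condition on the edges says that $y(F)=\ell_v(\lambda(F))$ does
not depend on the vertex $v$ of the facet $F$.

At a new vertex, $y$ determines $\ell_v$ and is unconstrained. At an old
vertex, $\ell_v$ has one free parameter and $y$ satisfies one equation. The
four equations are
\begin{align*}
y(a_3)&=y(a_1)+y(a_2)=y(b_1)+y(b_2),\\
y(b_3)&=y(a_1)+\epsilon y(b_2)=y(b_1)+\epsilon y(a_2).
\end{align*}
Their rank $\varrho$ is $4$ if $\epsilon=1$, and $3$ if $\epsilon=-1$. Thus
$\dim\Hom(A_1,\Fp)=(10-\varrho)+4-3$ equals $7$ in the first case and $8$ in
the second.

By Theorem \ref{thm:toric}, $H^3(X_{-1})$ has $p$-torsion, while $X_{+1}$ has
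none. Other primes divide no $g_F(v)$, so $H^*(X_{+1})$ is torsion free. Yet no
retraction sequence satisfies the hypothesis of \cite[Theorem 4.6]{BNSS} at $p$
for $X_{+1}$, since the same sequence would then satisfy it for $X_{-1}$.
\end{example}

\subsection{Weighted Grassmannians}\label{sub:wgr}

Let $0<d<n$, and let $w_1,\dots,w_n,r$ be integers such that
$w_\alpha=r+\sum_{i\in\alpha}w_i$ is positive for every $d$-element subset
$\alpha$. Let $Y\subset\bigwedge^d\C^n$ be the set of decomposable unit
vectors. It is the circle bundle of $\det\mathcal S$, where $\mathcal S$ is the
tautological bundle on $Gr(d,n)$. The circle $D$ acts on $Y$, with weight
$w_\alpha$ on the Pl\"ucker coordinate $\alpha$, and $X=\wGr(d,n)=Y/D$. The
Schubert cells give a $\bq$-CW structure with cyclic groups acting complex
linearly \cite{AM}. By Theorem \ref{thm:general}(2) with $T$ trivial,
$H_{\rm odd}(X)=0$. So the torsion subgroup of $H^*(X)$ is $H^{\rm odd}(X)$.

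Fix $p$. In this subsection $Y_k$ denotes the fixed set of
$\mu_{p^k}\subset D$, and $D_k=D/\mu_{p^k}$. The set $Y_k$ is empty for large
$k$. Put
\[
R_k=H^*_{D_k}(Y_k;\Zp)\quad(k\geq0),\qquad
R'_k=H^*_{D_{k-1}}(Y_k;\Zp)\quad(k\geq1).
\]
There are restriction maps $\res\colon R_{k-1}\to R_k'$ and inflation maps
$\infl\colon R_k\to R'_k$. We first describe all of these explicitly.

For $0\leq c<p^k$, let $n_c$ be the number of $i$ with $w_i\equiv c \pmod{p^k}$.
A \emph{type of level $k$} is a family of integers $0\leq d_c\leq n_c$ with
\[
\textstyle\sum_c d_c=d,\qquad r+\sum_c c\,d_c\equiv0\pmod{p^k}.
\]
A point of $Y$ is fixed by $\mu_{p^k}$ exactly when its subspace is a sum of
subspaces of the eigenspaces, with dimensions forming a type. So $Y_k$ has one
component for each type, a circle bundle over $Z=\prod_cGr(d_c,n_c)$.

Let $u_k$ be the generator of $H^2(BD_k)$. After twisting by the character
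$-c$, the tautological sub and quotient bundles of $Gr(d_c,n_c)$ are
$D_k$-equivariant. Let $s_c=1+s_{c,1}+\dots+s_{c,d_c}$ and
$q_c=1+q_{c,1}+\dots+q_{c,n_c-d_c}$ be their total Chern classes. The factor of
$R_k$ belonging to the type is $\Zp[u_k,s_{c,i},q_{c,j}]$ modulo the
homogeneous parts of
\begin{equation}\label{eq:rings}
s_cq_c=\prod_{w_i\equiv c}\Big(1+\frac{w_i-c}{p^k}\,u_k\Big),\qquad
\sum_cs_{c,1}+\frac{r+\sum_c c\,d_c}{p^k}\,u_k=0 .
\end{equation}
Indeed, the first relations present $H^*_{D_k}(Z)$, and the second expression
is the Euler class of the circle bundle. On each component of the $D_k$-fixed
set of $Z$, this class is a nonzero multiple of $u_k$ plus a nilpotent, because
$w_\alpha\neq0$. By the localization theorem it is not a zero divisor, and the
Gysin sequence gives \eqref{eq:rings}.

In the same way, $R'_k$ is given by \eqref{eq:rings} with generator $u_{k-1}$
and with $pu_{k-1}$ substituted for $u_k$. Inflation is this substitution.
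Restriction fixes $u_{k-1}$. It takes the Chern roots of $s_c$ to those of all
the $s_{c'}$ with $c'\equiv c\pmod{p^{k-1}}$, each increased by
$p^{1-k}(c'-c)u_{k-1}$, and similarly for $q_c$.

\begin{theorem}\label{thm:sequence}
For every weighted Grassmannian $X$, every prime $p$ and every $j$, there is an
exact sequence
\[
0\to H^{2j}(X;\Zp)\to\bigoplus_{k\geq0}R_k^{2j}\xrightarrow{\ \Phi\ }
\bigoplus_{k\geq1}(R'_k)^{2j}\to H^{2j+1}(X;\Zp)\to0,
\]
where $\Phi(\xi)_k=\res\xi_{k-1}-\infl\xi_k$. The first map is multiplicative.
\end{theorem}

\begin{proof}
We iterate the usual comparison of a Borel construction with an orbit space.
Let $W_k$ and $W'_k$ be the Borel constructions of $Y_k$ for $D_k$ and
$D_{k-1}$. Let $V_k$ be the homotopy colimit of
\[
W_k\hookleftarrow W'_{k+1}\to W_{k+1}\hookleftarrow W'_{k+2}\to\cdots.
\]
It maps to $Y_k/D$. The isotropy groups of $D_k$ on $Y_k\setminus Y_{k+1}$ are
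finite of order prime to $p$. Hence
$(W_k,W'_{k+1})\to(Y_k/D,Y_{k+1}/D)$ induces an isomorphism in
$\Zp$-cohomology. By excision, so does $(V_k,V_{k+1})\to(Y_k/D,Y_{k+1}/D)$. By
downward induction on $k$, so does $V_0\to X$. Since $R_k$ and $R_k'$ lie in
even degrees, the Mayer--Vietoris sequence of $V_0$ breaks up as stated.
\end{proof}

Thus $X$ has no $p$-torsion if and only if $\Phi$ is onto modulo $p$. For the
rest of this section we reduce everything modulo $p$. Put $B_k=R_k/(p,u_k)$.
Then $R'_k$ becomes $B_k[u]$, with $u=u_{k-1}$, and $\infl\xi$ becomes the
class $\bar\xi\in B_k$.

\begin{prop}\label{prop:connected}
If some $Y_k$ has more than one component, then $H^3(X)$ has $p$-torsion.
\end{prop}

\begin{proof}
Take the least such $k$. Let $\xi$ have degree two, with $\Phi(\xi)_j=0$ for
$j<k$. By \eqref{eq:rings}, $\xi_0$ is a multiple of $u_0$. Suppose that
$\xi_{j-1}$ is a multiple of $u_{j-1}$, where $j<k$. Comparing constant terms
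in $\res\xi_{j-1}=\bar\xi_j$ gives $\bar\xi_j=0$. Since $Y_j$ is connected,
$\xi_j$ is then a scalar multiple of $u_j$. By induction $\xi_{k-1}$ is a
scalar multiple of $u_{k-1}$, so the coefficient of $u$ in $\Phi(\xi)_k$ is the
same on all components of $Y_k$. Hence $\Phi$ is not onto in degree two.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gr2}]
For $d=2$, the types of level $k$ correspond to the components of $\Gamma_k$.
A type \emph{of the first kind} has $d_c=2$ for some $c$. Its graph is
complete, and its ring is generated by $u_k$ and $s_2=s_{c,2}$. A type \emph{of
the second kind} has $d_c=d_{c'}=1$. Its graph is $K_{a,b}$ with $a=n_c$ and
$b=n_{c'}$, and its ring is generated by $u_k$ and $x=s_{c,1}$. Its factor of
$B_k$ is $\Fp[x]/(x^{\min(a,b)})$.

By Proposition \ref{prop:connected}, we may assume that each level has at most
one type. Level $0$ is of the first kind, and only the second kind can follow
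the second kind. Let $l$ be the first level which is empty or of the second
kind. If some $\Gamma_k$ is $K_{a,b}$ with $a,b\geq3$, then $\Gamma_l$ is such
a graph too.

Suppose that this happens. In degree six, $R_{l-1}$ is spanned by $u^3$ and
$us_2$, whereas $B_l[u]/B_l$ has basis $u^3,u^2x,ux^2$. So $\Phi$ is not onto,
and $H^7(X)$ has $p$-torsion.

Otherwise either $B_l=0$, or $x^2=0$ in $B_l$. In the latter case
\[
\res s_2=(x+\gamma u)(-x+\gamma'u)=(\gamma'-\gamma)xu+\gamma\gamma'u^2
\]
for some $\gamma\neq\gamma'$ in $\Fp$. In both cases $\res(R_{l-1})$ contains
$uB_l[u]$. For $k\neq l$ the map $\res\colon R_{k-1}\to B_k[u]$ is onto.
Indeed, if level $k$ is nonempty, it has the same kind as level $k-1$, and
$\res$ preserves the generators up to multiples of $u$.

Now let $\eta=(\eta_k)$ be given; we solve $\Phi(\xi)=\eta$. Choose
$\xi_{l-1}$ so that $\res\xi_{l-1}-\eta_l\in B_l$. For $k=l-1,\dots,1$ in turn,
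choose $\xi_{k-1}$ with $\res\xi_{k-1}=\eta_k+\bar\xi_k$. For
$k=l,l+1,\dots$ in turn, choose $\xi_k$ with
$\bar\xi_k=\res\xi_{k-1}-\eta_k$, and then change it by an element of $u_kR_k$
so that $\res\xi_k-\eta_{k+1}\in B_{k+1}$. This is possible because
$\res(u_kR_k)=uB_{k+1}[u]$. Hence $\Phi$ is onto.
\end{proof}

\begin{example}
For $\wGr(2,4)$ with $(w_1,\dots,w_4)=(0,0,1,1)$ and $r=2$, the even Pl\"ucker
weights are $w_{12}$ and $w_{34}$. So $H^3$ has $2$-torsion, and the exception
in Brahma's theorem is needed. For $\wGr(2,6)$ with weights $(0,0,0,1,1,1)$ and
$r=1$, the even Pl\"ucker weights form $K_{3,3}$. So $H^7$ has $2$-torsion.
\end{example}

\section{An obstruction to the degeneration of the orbit spectral sequence}
\label{sec:counter}

This section proves Theorem \ref{thm:counter}. The main step is to find an
integral piecewise polynomial which does not come from equivariant cohomology,
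even modulo $p$. The varieties obtained have very large dimension, and we do
not try to minimize it.

Let $\Lambda$ be a functor from a finite poset $P$ to lattices, and put
\[
W(\Lambda)=\hocolim_{x\in P}B(\Lambda_x\otimes S^1).
\]
There is a spectral sequence, natural in $P$ and $\Lambda$,
\[
E_2^{i,2j}={\lim}^i\,\Sym^j(\Lambda^*/p)\ \Rightarrow\ H^*(W(\Lambda);\Fp),
\]
whose odd rows vanish. Multiplication by an integer $a$ on $\Lambda$ acts on
row $2j$ by $a^j$. Taking $a$ to be a primitive root modulo $p$, we see that
$E_2=E_{2p-1}$. So a compatible family $f$ of polynomials
$f_x\in\Sym^p\Lambda_x^*$ has a natural obstruction class
\[
o(f)=d_{2p-1}f\in{\lim}^{2p-1}\,\Lambda^*/p .
\]
The only later differential on $f$ lands in the bottom row, and it vanishes
because $W(\Lambda)\to|P|$ has a section. Hence $o(f)=0$ if and only if some
class in $H^{2p}(W(\Lambda);\Fp)$ restricts to every $f_x$ modulo $p$.

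Triangulate the lens space $L=S^{2p-1}/\mu_p$, and regard it as a subcomplex of
the full simplex $\Delta$ on its vertices. Then $\dim\Delta\geq2p$. From now on
$P$ is the set of nonempty faces of $\Delta$, ordered by reverse inclusion. For
a functor on $P$, the groups ${\lim}^i\Lambda^*/p$ are computed by cellular
cochains. They are therefore dual to the homology of the chain complex
$C_i(\Delta;\Lambda/p)=\bigoplus_{\dim x=i}\Lambda_x/p$.

If $x$ is a simplex of $L$, let $\Lambda_x\cong\Z^p$ be the group of integer
functions on the lifts of $x$ to $S^{2p-1}$, and let $f_x$ be the product of
the $p$ coordinates. Otherwise let $\Lambda_x=\Z$ and $f_x(a)=a^p$. For
$y\subset x$, the map $\Lambda_x\to\Lambda_y$ is the identity, the diagonal, or
the isomorphism given by the covering. We write it as $a\mapsto a|_y$. The
family $f$ is compatible. The next computation is the one underlying
Steenrod's reduced powers \cite{SE}.

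\begin{lemma}\label{lem:steenrod}
For this family, $o(f)\neq0$.
\end{lemma}

\begin{proof}
Up to homotopy, $W(\Lambda)$ is the union of $\Delta\times BS^1$ and
\[
W_L=S^{2p-1}\times_{\mu_p}(BS^1)^p
\]
along $L\times BS^1$, which is embedded diagonally in $W_L$. Suppose that
$\xi\in H^{2p}(W(\Lambda);\Fp)$ restricts to $f$.

Consider the Serre spectral sequence of $W_L\to L$. For $0<j<p$, the group
$\mu_p$ permutes the monomials of degree $j$ freely. So
$H^{2p-2j}(L;\Sym^j\Fp^p)$ is a sum of copies of $H^{2p-2j}(S^{2p-1};\Fp)=0$.
Also $H^{2p}(L;\Fp)=0$. Hence a class in $H^{2p}(W_L;\Fp)$ is determined by its
restriction to the fibre. It follows that $\xi|_{W_L}$ is the Euler class of
the rank $p$ bundle formed from the $p$ universal line bundles.

Over $L\times BS^1$, this bundle is the universal line bundle tensored with the
regular representation of $\mu_p$. Its Euler class is
\[
\prod_{i\in\Fp}(h+iu)=h^p-u^{p-1}h,
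\]
where $h$ and $u$ generate $H^2(BS^1;\Fp)$ and $H^2(L;\Fp)$. Since
$u^{p-1}\neq0$, this class does not extend to $\Delta\times BS^1$. That is a
contradiction.
\end{proof}

We now transfer this obstruction to a fan. Recall that an \emph{integral
piecewise polynomial} on a fan in $N_\R$ is a compatible family of elements of
$\Sym(N\cap\R\sigma)^*$, one for each cone $\sigma$.

\begin{prop}\label{prop:pp}
There are a projective simplicial fan $\Sigma$ and an integral piecewise
polynomial $F$ of degree $p$ on $\Sigma$ such that no class in
$H^{2p}_T(X_\Sigma;\Fp)$ restricts to $F$ modulo $p$ at all fixed points.
\end{prop}

\begin{proof}
Put $j=2p-1$. By Lemma \ref{lem:steenrod}, there is an integral chain
$z=(z_t)\in C_j(\Delta;\Lambda)$ with $\partial z\equiv0\pmod p$ and
$\langle o(f),z\rangle\neq0$.

\emph{Step 1: an incomplete fan.} Let $e_t$ be the simplicial cochain dual to a
face $t$ of $\Delta$, and define the lattice
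\[
N=\{\alpha/p\mid \alpha\in C^j(\Delta;\Z),\ \delta\alpha\equiv0 \bmod p\}.
\]
For $x\in P$, let $\sigma(x)$ be the cone spanned by the $e_t$ with $\dim t=j$
and $t\supset x$. These cones are faces of one orthant, and
$\sigma(x)\cap\sigma(y)=\sigma(x\cup y)$. With their faces they form a
simplicial fan $\Sigma'$. The lattices $\mathcal N_x=N\cap\R\sigma(x)$ form a
functor on $P$. Define compatible linear maps
\[
\phi_x\colon\mathcal N_x\to\Lambda_x\otimes\Q,\qquad e_t\mapsto z_t|_x .
\]

We claim that $\phi_x(\mathcal N_x)\subset\Lambda_x$. The cochains supported on
the faces containing $x$ form a complex which is exact in degree $j$, with any
coefficients. Indeed, for $x\ne\Delta$ it is a shift of the augmented cochain
complex of the opposite face, and for $x=\Delta$ it vanishes in degree $j$. So
if $\alpha/p\in\mathcal N_x$, then $\alpha=\delta\beta+p\alpha'$, where $\beta$
and $\alpha'$ are integral and supported on faces containing $x$. Therefore
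\[
\phi_x(\alpha/p)=\sum_{y\supset x}\beta(y)\,\frac{(\partial z)_y}{p}\Big|_x
+\sum_{t\supset x}\alpha'(t)\,z_t|_x\ \in\Lambda_x .
\]
Thus the polynomials $f_x\circ\phi_x$ define an integral piecewise polynomial
$F$ on $\Sigma'$.

Consider the chain $\zeta=(e_t)\in C_j(\Delta;\mathcal N)$. We have
$(\partial\zeta)_y=\delta e_y\in p\mathcal N_y$, so $\zeta$ is a cycle modulo
$p$. Also $\phi_*\zeta=z$. By naturality,
\begin{equation}\label{eq:nonzero}
\langle o(\phi^*f),\zeta\rangle=\langle o(f),z\rangle\neq0 .
\end{equation}

\emph{Step 2: completion.} Start with the projective simplicial fan whose cones
are spanned by the proper subsets of $\{e_t\}\cup\{-\sum_te_t\}$. It contains
$\Sigma'$. We perform star subdivisions at primitive vectors outside the
support of $\Sigma'$. These leave $\Sigma'$ unchanged, and keep the fan
projective and simplicial \cite[Section 11.1]{CLS}.

First, while some cone outside $\Sigma'$ has all its rays in $\Sigma'$,
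subdivide at a point of its relative interior. Each step reduces the number of
such cones. Afterwards, for every cone $\sigma$, the rays of $\sigma$ which
belong to $\Sigma'$ span a cone $\sigma'\in\Sigma'$. Later subdivisions
preserve this property.

Next, let $v_i$ be the primitive generators of a cone, and call a lattice point
$\sum a_iv_i$ with $0\leq a_i<1$ a \emph{box point}. While there is a box point
outside the support of $\Sigma'$, subdivide at a primitive one. Each step
replaces some maximal cones by cones of strictly smaller multiplicity, so the
process ends, as in the usual toric resolution. Call the result $\Sigma$.

Every box point of a cone $\sigma\in\Sigma$ now lies in $\sigma'$. Hence the
projection $\R\sigma\to\R\sigma'$ along the remaining rays takes lattice points
to lattice points. These projections are compatible with passage to faces.
Composing $F$ with them extends it to an integral piecewise polynomial on
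$\Sigma$.

\emph{Step 3: conclusion.} The variety $X_\Sigma$ is equivariantly the homotopy
colimit of the orbits $T/T_\sigma$ \cite[Section 2]{Fr2}. So its Borel
construction is equivalent to $\hocolim_\sigma BT_\sigma$, and
$x\mapsto\sigma(x)$ induces a map from $W(\mathcal N)$ to it. A class which
restricts to $F$ at the fixed points restricts to $F$ on every $BT_\sigma$,
since $\Sigma$ is complete. Its pullback to $W(\mathcal N)$ would restrict to
$\phi^*f$, contradicting \eqref{eq:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:counter}]
(1) This is Totaro's weight argument \cite{To}. The map $[y,t]\mapsto[y,t^a]$
acts on $\E^r_{k,q}$ by $a^q$. So a nonzero differential $d^r$ with $r\geq2$
raises $q$ by a positive multiple of $p-1$. It starts in a row $q\geq1$,
because $\E^2_{*,0}=H_*(Q;\Fp)$. Its target $\E^r_{k',q'}$ therefore has
$k'\geq q'\geq p$, and both source and target have total degree at least $2p$.

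(2) Take $\Sigma$ and $F$ from Proposition \ref{prop:pp}, let $n$ be the rank
of $T$, and put $X=X_\Sigma\times_T\mathbb S_\nu$ with $\nu>p$. This is a
simplicial toric variety, fibred over $(\C P^\nu)^n$ with fibre $X_\Sigma$. It
is projective, because an equivariant projective embedding of $X_\Sigma$ embeds
it in a projective bundle. Moreover $H^{2p}(X;\Fp)=H^{2p}_T(X_\Sigma;\Fp)$.

Payne \cite{Pa} proved that restriction to orbits identifies the equivariant
Chow cohomology of $X_\Sigma$ with the ring of integral piecewise polynomials.
So $F$ is a Chow cohomology class of degree $p$ on $X$, and it defines a
homomorphism $A_p(X)\to\Z$. For a fixed point $v$ of $X_\Sigma$, this
homomorphism is evaluation of $F_v$ on the cycles in
$\{v\}\times(\C P^\nu)^n$.

If $A_p(X)\otimes\Fp\to H_{2p}(X;\Fp)$ were injective, the reduction of this
homomorphism modulo $p$ would be evaluation of a class $\xi\in H^{2p}(X;\Fp)$.
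Algebraic cycles span the homology of $(\C P^\nu)^n$, so $\xi$ would restrict
to $F_v$ at every $v$. This contradicts Proposition \ref{prop:pp}.

(3) By (2), there is an $a\in A_p(X)$ which is not divisible by $p$, although
its class in $H_{2p}(X;\Z)$ is. Let $X'$ be the projective toric surface with
rays $\pm(1,0)$ and $\pm(1,p)$. By \eqref{eq:relations},
$A_1(X')\cong\Z^2\oplus\Z/p$ and $A_*(X\times X')=A_*(X)\otimes A_*(X')$. If
$\theta$ generates the torsion of $A_1(X')$, then $a\times\theta$ has order
$p$. Its homology class is zero, being the cross product of a multiple of $p$
with a class killed by $p$.

Finally, the cycle map is the edge map
$\E^2_{k,k}\twoheadrightarrow\E^\infty_{k,k}\subset H_{2k}$. So (2) and (3)
each force a nonzero higher differential.
\end{proof}

\begin{thebibliography}{BFMH}

\bibitem[AM]{AM} H.~Abe and T.~Matsumura, \emph{Equivariant cohomology of
weighted Grassmannians and weighted Schubert classes}, Int. Math. Res. Not.
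(2015), 2499--2524.

\bibitem[AFP]{AFP} C.~Allday, M.~Franz and V.~Puppe, \emph{Equivariant
cohomology, syzygies and orbit structure}, Trans. Amer. Math. Soc. 366 (2014),
6567--6589.

\bibitem[BNSS]{BNSS} A.~Bahri, D.~Notbohm, S.~Sarkar and J.~Song, \emph{On
integral cohomology of certain orbifolds}, arXiv:1711.01748.

\bibitem[BSS]{BSS} A.~Bahri, S.~Sarkar and J.~Song, \emph{On the integral
cohomology ring of toric orbifolds and singular toric varieties}, Algebr. Geom.
Topol. 17 (2017), 3779--3810.

\bibitem[BFMH]{BFMH} F.~Bihan, M.~Franz, C.~McCrory and J.~van Hamel, \emph{Is
every toric variety an M-variety?}, Manuscripta Math. 120 (2006), 217--232.

\bibitem[Bra]{Bra} K.~Brahma, \emph{Integral cohomology rings of weighted
Grassmann orbifolds and rigidity properties}, arXiv:2307.01153.

\bibitem[BS]{BS} K.~Brahma and S.~Sarkar, \emph{Integral generalized
equivariant cohomologies of weighted Grassmann orbifolds}, arXiv:2104.10374.

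\bibitem[Bre]{Bre} G.~E.~Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, 1972.

\bibitem[Bri]{Bri} M.~Brion, \emph{Equivariant Chow groups for torus actions},
Transform. Groups 2 (1997), 225--267.

\bibitem[CLS]{CLS} D.~Cox, J.~Little and H.~Schenck, \emph{Toric varieties},
Amer. Math. Soc., 2011.

\bibitem[EG]{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection
theory}, Invent. Math. 131 (1998), 595--634.

\bibitem[Fi]{Fi} S.~Fischli, \emph{On toric varieties}, thesis, Universit\"at
Bern, 1992.

\bibitem[Fr1]{Fr1} M.~Franz, \emph{The integral cohomology of toric manifolds},
Proc. Steklov Inst. Math. 252 (2006), 53--62; see also arXiv:math/0308253.

\bibitem[Fr2]{Fr2} M.~Franz, \emph{Describing toric varieties and their
equivariant cohomology}, Colloq. Math. 121 (2010), 1--16.

\bibitem[FS]{FS} W.~Fulton and B.~Sturmfels, \emph{Intersection theory on toric
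varieties}, Topology 36 (1997), 335--353.

\bibitem[Ho]{Ho} V.~Hower, \emph{A counterexample to the maximality of toric
varieties}, Proc. Amer. Math. Soc. 136 (2008), 4139--4142.

\bibitem[Jo]{Jo} A.~Jordan, \emph{Homology and cohomology of toric varieties},
thesis, Universit\"at Konstanz, 1998.

\bibitem[Ka]{Ka} T.~Kawasaki, \emph{Cohomology of twisted projective spaces and
lens complexes}, Math. Ann. 206 (1973), 243--248.

\bibitem[KMZ]{KMZ} H.~Kuwata, M.~Masuda and H.~Zeng, \emph{Torsion in the
cohomology of torus orbifolds}, Chin. Ann. Math. Ser. B 38 (2017), 1247--1268.

\bibitem[Pa]{Pa} S.~Payne, \emph{Equivariant Chow cohomology of toric
varieties}, Math. Res. Lett. 13 (2006), 29--41.

\bibitem[SE]{SE} N.~E.~Steenrod and D.~B.~A.~Epstein, \emph{Cohomology
operations}, Ann. of Math. Studies 50, Princeton Univ. Press, 1962.

\bibitem[To]{To} B.~Totaro, \emph{Chow groups, Chow cohomology, and linear
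varieties}, Forum Math. Sigma 2 (2014), e17.

\end{thebibliography}

\end{document}
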